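\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Trop}{Trop}

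\begin{document}

\title[Zero-dimensional tropical varieties by subtracting slopes]{Zero-dimensional tropical varieties\\ by subtracting slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14T05, 13P15, 68W30}
\keywords{tropical varieties, Newton polygons, arithmetic complexity.}

\begin{abstract}
  We give a short proof of the theorem of G\"orlach, Ren and Zhang on the arithmetic complexity of zero-dimensional tropical varieties. In place of their gluing of projections we use a formula: for a suitable monomial $h$, the $i$-th coordinates of the tropical points are the differences between the sorted valuations of $hx_i$ and those of $h$. For an ideal of degree $d$ in $n$ variables, given by a Gr\"obner basis in shape position, we recover the bound of $\OO(nd^2\log d\log\log d)$ operations in the ground field, and we lower the number of operations in $\QQ$ from $\OO(nd^4)$ to $\OO(nd^2\log d)$.
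\end{abstract}

\maketitle

\section{Introduction}

The tropical variety of a polynomial system records the coordinatewise valuations of its solutions \cite{MS15}. Systems with finitely many solutions are a basic case for computations, because points and links of higher-dimensional tropical varieties can be found by reduction to them \cite{HR18}. For such a system, a Newton polygon reveals the valuations of any single coordinate. The difficulty is to tell which of these valuations belong to the same solution.

G\"orlach, Ren and Zhang \cite[Theorem~7.6]{GRZ19} proved that, starting from a Gr\"obner basis in shape position of an ideal of degree $d$ in $n$ variables, this takes $\OO(nd^2\log d\log\log d)$ operations in the ground field and $\OO(nd^4)$ operations in $\QQ$. The journal version \cite{GRZ22} develops their method for triangular sets. They add one coordinate at a time: they form a set of candidate points, choose a projection that is injective on it, realise this projection by a unimodular transformation of the Gr\"obner basis followed by an elimination, and discard the false candidates. The same matching of candidates appears earlier, without an operation count, in the algorithm \textsc{SimVal} of Kuhlmann, Lombardi and Perdry \cite[\S 2.2]{KLP03}.

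In this note, we show that sorting already does the matching. Let $L(h)$ be the increasing list of the valuations that a monomial $h$ takes on the solutions. If the valuation of $h$ varies sufficiently more than those of the variables, then multiplying $h$ by $x_i$ does not reorder the solutions, and the tropical points are the columns of the matrix with rows
\[ L(hx_1)-L(h),\quad\dots,\quad L(hx_n)-L(h). \]
Such an $h$ is reached by $n$ updates $h\mapsto(hx_k^m)^{m+1}$, whose correctness is the triangle inequality. We still use Newton polygons of minimal polynomials, and a counting argument to choose $m$. We need no candidate sets, partial tropical varieties, coordinate changes or transformed Gr\"obner bases. A single ring element is all that passes from one step to the next.

\smallskip

Recovering coordinates by perturbing a linear form is an old idea in polynomial system solving. It goes back to Kronecker and underlies the rational univariate representation \cite{Rou99}, of which our formula is a tropical counterpart. Perturbations small enough to keep the projected points recognisable are used in \cite{CGG12} for root isolation and in \cite{FMMSW} for reconstructing simplicial complexes. Our choice of $m$, including the bisection that accounts for the improved bound, is adapted from Brand and Sagraloff \cite[\S 3]{BS16}, who work with complex solutions.

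\smallskip

Section~\ref{sec:background} fixes notation. Section~\ref{sec:dominant} proves the formula and explains the choice of $m$, and Section~\ref{sec:algorithm} combines the two into an algorithm. Section~\ref{sec:complexity} counts its operations. Since \cite[Theorem~7.6]{GRZ19} is phrased for one particular procedure, we also derive the bounds for that procedure there.

\section{Background}\label{sec:background}

We work in the setting of \cite{GRZ19}.

\begin{convention}
  Throughout, $K$ is a field with a valuation $\nu\colon K^*\to\RR$, which we extend to the algebraic closure $\overline K$ of the completion of $K$. We fix a zero-dimensional ideal $I\subseteq K[\xx^{\pm}]:=K[x_1^{\pm},\dots,x_n^{\pm}]$ with zero set $V(I)\subseteq(\overline K^*)^n$, quotient ring $A:=K[\xx^\pm]/I$ and degree $d:=\dim_KA$.

  We assume that $I$ is in \emph{shape position}: it is given by the reduced lexicographical Gr\"obner basis of $I\cap K[\xx]$, and this basis has the form
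  \begin{equation}\tag{SP}\label{eq:SP}
    G=\{f_n,\ x_{n-1}-f_{n-1},\ \dots,\ x_1-f_1\},\qquad f_1,\dots,f_n\in K[x_n].
  \end{equation}
  Thus $A=K[x_n]/(f_n)$ with $\deg f_n=d$, and $f_i$ represents $x_i$ for $i<n$.
\end{convention}

\begin{definition}
  The \emph{tropical variety} of $I$ is the set of at most $d$ points
  \[ \Trop(I):=\{(\nu(p_1),\dots,\nu(p_n))\mid p\in V(I)\}\subseteq\RR^n. \]
  For a monomial $\xx^u$ with $u\in\ZZ^n$, we write $L(\xx^u)$ for the increasing list of the distinct numbers $u\cdot w$, where $w\in\Trop(I)$.
\end{definition}

These lists can be computed without knowing $\Trop(I)$, by the following classical fact.

\begin{lemma}\label{lem:newton}
  The entries of $L(\xx^u)$ are the negated slopes of the Newton polygon of the minimal polynomial $\mu$ of $\xx^u\in A$ over $K$.
\end{lemma}
\begin{proof}
  An element $\lambda\in\overline K$ is a root of $\mu$ if and only if $\xx^u-\lambda$ is not a unit in $A\otimes_K\overline K$, that is, if and only if $\lambda=p^u$ for some $p\in V(I)$. We have $\nu(p^u)=\sum_iu_i\nu(p_i)$, and the valuations of the roots of $\mu$ are the negated slopes of its Newton polygon \cite[Proposition~II.6.3]{Neu99}.
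\end{proof}

\section{Dominant monomials}\label{sec:dominant}

In this section, we single out the monomials whose lists reveal $\Trop(I)$ by subtraction, and we prove the lemma that will be used to find one.

\begin{definition}
  A monomial $\xx^u$ \emph{dominates} the variable $x_i$ if
  \[ |u\cdot\delta|\geq2|\delta_i|\qquad\text{for every difference $\delta$ of two points of }\Trop(I). \]
  It is \emph{dominant} if it dominates all of $x_1,\dots,x_n$.
\end{definition}

\begin{lemma}\label{lem:subtract}
  If $h$ is a dominant monomial, then the points of $\Trop(I)$ are the columns of the matrix whose $i$-th row is the entrywise difference $L(hx_i)-L(h)$.
\end{lemma}
\begin{proof}
  Let $h=\xx^u$. By dominance, $u\cdot\delta=0$ forces $\delta=0$, so we can number the points of $\Trop(I)$ such that $u\cdot w^{(1)}<\dots<u\cdot w^{(r)}$. For $\delta=w^{(j+1)}-w^{(j)}$, dominance gives $u\cdot\delta+\delta_i\geq\frac12\,u\cdot\delta>0$. Hence the numbers $u\cdot w^{(j)}+w^{(j)}_i$ increase strictly with $j$, and so they form the list $L(hx_i)$. Subtracting $L(h)$ leaves $(w_i^{(1)},\dots,w_i^{(r)})$.
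\end{proof}

The next lemma is an exact-arithmetic version of the construction in \cite[\S 3]{BS16}. We write $X-X$ for the set of differences of elements of $X$.

\begin{lemma}\label{lem:multiplier}
  Given sets $X,Y\subseteq\RR$ with at most $d$ elements each, $\OO(d^2\log d)$ arithmetic operations and comparisons suffice to find an integer $1\leq m<4d^4$ with
  \begin{equation}\label{eq:gap}
    |a+mb|\geq|b|\qquad\text{for all }a\in X-X\text{ and }b\in Y-Y.
  \end{equation}
\end{lemma}
\begin{proof}
  Both difference sets are symmetric about $0$, so it is enough to ensure $|m-a/b|\geq1$ for the pairs $(a,b)$ with $b>0$. There are fewer than $d^4$ such pairs. Call a half-open interval \emph{sparse} if the number of pairs with $a/b$ in it is less than half its length. If $N$ is the power of two with $d^4\leq N<2d^4$, then $[0,2N)$ is sparse, and every sparse interval has a sparse half. After $\log_2N$ bisections we reach a sparse interval $[m-1,m+1)$. It contains no quotient $a/b$, as required.

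  To carry this out, sort both difference sets once. For any $t\geq0$, merging the list of the $a$ with the list of the $tb$ then counts the pairs with $a/b<t$. So each bisection takes $\OO(d^2)$ operations.
\end{proof}

\section{Computing tropical varieties by subtracting slopes}\label{sec:algorithm}

In this section, we build a dominant monomial one variable at a time. The algorithm stores only its class in $A$, not its exponents, and obtains every list from Lemma~\ref{lem:newton}.

\begin{algorithm}[tropical variety by subtracting slopes]\label{algo:main}\
  \begin{algorithmic}[1]
    \REQUIRE{The Gr\"obner basis $G$ of $I$ as in \eqref{eq:SP}.}
    \ENSURE{$\Trop(I)$.}
    \STATE $h:=1$.
    \FOR{$k=1,\dots,n$}
    \STATE Choose $m$ by Lemma~\ref{lem:multiplier} for $X=L(h)$ and $Y=L(x_k)$.
    \STATE $h:=(hx_k^m)^{m+1}$.
    \ENDFOR
    \RETURN{the columns of the matrix with rows $L(hx_i)-L(h)$, $i=1,\dots,n$.}
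  \end{algorithmic}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{algo:main}]
  Suppose that iteration $k$ replaces $\xx^u$ by $\xx^{u'}$. Let $\delta$ be a difference of two points of $\Trop(I)$. Then $a:=u\cdot\delta$ lies in $X-X$ and $b:=\delta_k$ lies in $Y-Y$, so \eqref{eq:gap} and the triangle inequality give
  \[ |u'\cdot\delta|=(m+1)\,|a+mb|\ \geq\ |a+mb|+m|b|\ \geq\ \max\{|a|,\,2|b|\}. \]
  Hence $\xx^{u'}$ dominates $x_k$, as well as every variable that $\xx^u$ dominates. The final $h$ is therefore dominant, and Lemma~\ref{lem:subtract} applies.
\end{proof}

\begin{example}
  Take $K=\QQ$ with the $2$-adic valuation and
  \[ I=\big(x_2^3-7x_2^2+14x_2-8,\ x_1-x_2-6\big). \]
  Here $L(x_1)=(0,1,3)$ and $L(x_2)=(0,1,2)$. In the first iteration, $m=1$ satisfies \eqref{eq:gap} and gives $h=x_1^2$, with $L(h)=(0,2,6)$. In the second, the positive quotients $a/b$ are $1,2,3,4,6$, so $m=5$ satisfies \eqref{eq:gap} and gives $h=x_1^{12}x_2^{30}$. Now
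  \begin{align*}
    L(hx_1)-L(h)&=(0,69,73)-(0,66,72)=(0,3,1),\\
    L(hx_2)-L(h)&=(0,67,74)-(0,66,72)=(0,1,2).
  \end{align*}
  The columns $(0,0)$, $(3,1)$, $(1,2)$ are indeed the valuations of the three solutions $(7,1)$, $(8,2)$, $(10,4)$.
\end{example}

\section{Complexity}\label{sec:complexity}

In this section, we count the operations of Algorithm~\ref{algo:main}, and then those of the procedure in \cite{GRZ19}.

\begin{convention}
  As in \cite[\S 7]{GRZ19}, we now suppose that $\nu(K^*)\subseteq\QQ$. Zero tests and evaluations of $\nu$ count as operations in $K$, and comparisons count as operations in $\QQ$. We put $M(d):=d\log d\log\log d$, reading every logarithm in a bound as at least $1$.
\end{convention}

We use the standard costs of arithmetic modulo a univariate polynomial. The third is often stated for irreducible moduli or for randomised algorithms, so we recall the deterministic argument of Wiedemann \cite{Wie86}, which applies to every $K$ and $f_n$.

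\begin{proposition}\label{prop:arithmetic}
  In $A=K[x_n]/(f_n)$, a product costs $\OO(M(d))$, the inverse of a unit costs $\OO(d^2)$, and the minimal polynomial of an element costs $\OO(dM(d))$ operations in $K$.
\end{proposition}
\begin{proof}
  For products and inverses, see \cite[\S 8.3, \S 9.1 and Corollary~4.6]{GG13}. Given $h\in A$, let $s_1,\dots,s_d$ be the coordinate sequences of $1,h,h^2,\dots$, and compute their first $3d$ terms. With $K[t]$ acting on sequences by shifts, the minimal polynomial of $h$ generates their common annihilator. Start with $\mu=1$ and, for $j=1,\dots,d$, multiply $\mu$ by the minimal polynomial $q_j$ of the sequence $\mu s_j$. After step $j$, $\mu$ generates the common annihilator of $s_1,\dots,s_j$. So the final $\mu$ is the desired polynomial, and $\sum_j\deg q_j\leq d$. One polynomial product gives the first $2d$ terms of $\mu s_j$, from which the Berlekamp--Massey algorithm \cite{Mas69} finds $q_j$ in $2d$ steps of cost $\OO(1+\deg q_j)$ each. The total is $\OO(dM(d))$.
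\end{proof}

\begin{theorem}\label{thm:main}
  Algorithm~\ref{algo:main} computes $\Trop(I)$ deterministically from the Gr\"obner basis \eqref{eq:SP}, using $\OO(nd^2\log d\log\log d)$ operations in $K$ and $\OO(nd^2\log d)$ operations in $\QQ$.
\end{theorem}
\begin{proof}
  The algorithm computes $3n+1$ lists. Each takes one minimal polynomial and one Newton polygon, hence $\OO(dM(d))$ operations in $K$ and $\OO(d^2)$ in $\QQ$. Since $m<4d^4$, repeated squaring yields all monomials involved with $\OO(n\log d)$ products in $A$. The $n$ choices of $m$ and the final subtractions take $\OO(nd^2\log d)$ operations in $\QQ$.
\end{proof}

This completes the proof of the complexity bound. We add that it also holds for the procedure named in \cite[Theorem~7.6]{GRZ19}, which is \cite[Algorithm~4.2]{GRZ19} with the \texttt{sequential} strategy. Let $P_k$ be the projection of $\Trop(I)$ to the first $k$ coordinates. In our notation, that procedure computes all $L(x_k)$, and then does the following for $k=2,\dots,n$:
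\begin{enumerate}
\item It picks a form $\pi_k(w)=w_1-m_2w_2-\dots-m_kw_k$, with integers $m_i\geq0$, that is injective on $P_{k-1}\times L(x_k)$. How to pick it is left open.
\item It computes $h_k=x_1x_2^{-m_2}\cdots x_k^{-m_k}\in A$. Putting $h_k$ in place of $f_1$ gives its transformed Gr\"obner basis.
\item It keeps those $w\in P_{k-1}\times L(x_k)$ with $\pi_k(w)\in L(h_k)$. They form $P_k$, because $\pi_k$ is injective on this product and $\pi_k(P_k)=L(h_k)$.
\end{enumerate}

\begin{corollary}\label{cor:sequential}
  Put $h_1=x_1$ and $\pi_1(w)=w_1$. If step $k$ retains $m_2,\dots,m_{k-1}$ and takes $m_k$ from Lemma~\ref{lem:multiplier} for $X=L(h_{k-1})$ and $Y=L(x_k)$, then the procedure above satisfies the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
  By induction, $\pi_{k-1}$ maps $P_{k-1}$ bijectively onto $X$. By \eqref{eq:gap}, $(x,y)\mapsto x-m_ky$ is injective on $X\times Y$, so $\pi_k$ is a valid choice. Computing $h_k=h_{k-1}x_k^{-m_k}$ and $L(h_k)$ takes $\OO(\log d)$ products, one inverse, one minimal polynomial and one Newton polygon. As the values of $\pi_{k-1}$ are known from the previous step, each of the at most $d^2$ candidates is tested by one binary search in $L(h_k)$.
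\end{proof}

\begin{remark}[Scope]
  Shape position enters only through the costs in Proposition~\ref{prop:arithmetic}. The proof in Section~\ref{sec:algorithm} is valid for every zero-dimensional ideal in whose quotient ring we can compute. Like \cite[Theorem~7.6]{GRZ19}, our bounds concern $\Trop(I)$ as a set and count arithmetic operations, not bit operations. Algorithm~\ref{algo:main} uses larger exponents than gluing does, and we make no claim about its speed in practice.
\end{remark}

\end{document}
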